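\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Hh}{\dot H^{1/2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Endpoint well-posedness and $L^2$ solutions for the kinetic derivative nonlinear Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic derivative nonlinear Schr\"odinger equation on the torus with the dissipative sign. Kishimoto and Tsutsumi showed that it is globally well-posed in $H^s$ for $s>1/4$. We prove global well-posedness at the endpoint $s=1/4$, and show that $1/4$ is the exact threshold for locally Lipschitz dependence on non-zero data. Below the threshold, we establish large-data \emph{a priori} bounds down to the scaling-critical space $L^2$. Every $L^2$ datum has a global solution which is smooth for positive times, and the problem is well-posed on a dense $G_\delta$ subset of $L^2$. We also show that each solution approaches zero or a single Fourier mode as $t\to\infty$.
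\end{abstract}

\section{Introduction}

This paper is concerned with the kinetic derivative NLS on $\T=\R/2\pi\mathbf Z$:
\begin{alignat}{2}
\p_tu-i\p_x^2u&=\p_x\big[\cA(|u|^2)u\big],&\qquad &t>0,\ x\in\T,\label{eq}\\
u(0,x)&=\phi(x),&&x\in\T.\label{ic}
\end{alignat}
Here $\cA=\alpha+\beta\mathcal H$, and $\mathcal H$ is the Hilbert transformation, with symbol $-i\operatorname{sgn}(n)$. The constants $\alpha\in\R$ and $\beta<0$ are fixed throughout. The equation describes Alfv\'en waves damped by resonant particles \cite{MW}. For $\beta=0$ it would be the usual derivative NLS.

\subsection{Dissipativity and scaling}

With $D=|\p_x|$, smooth solutions satisfy
\begin{equation}\label{mass}
\|u(t)\|_{L^2}^2+|\beta|\int_0^t\big\|D^{1/2}(|u|^2)\big\|_{L^2}^2\,dt'=\|\phi\|_{L^2}^2 .
\end{equation}
On the line, both terms on the left are invariant under the scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ of the equation. Thus \eqref{mass} supplies a critical space-time bound for data of any size. Our estimates below $H^{1/4}$ rest on this bound.

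\subsection{Previous results on well-posedness}

Kishimoto and Tsutsumi \cite{KT1} found that on $\T$ the resonant part of the nonlinearity contains a first-order parabolic term. They used it to prove small-data global well-posedness in $H^s$, $s>1/2$. In \cite{KT2} they introduced separate gauge transformations for positive and negative frequencies and obtained large-data global well-posedness for $s>1/4$, with uniqueness in a Fourier restriction norm space. This is the closest earlier work and, to our knowledge, the best result on $\T$ so far. Continuity at the origin in \cite{KT2} comes from the \emph{a priori} estimate of \cite{KT3}, which holds for small data, for $s>1/4$ and on a unit time interval.

On the line, Rial \cite{Ri} used the dissipation to construct global weak solutions in $L^2$ and to obtain a smoothing effect. Kishimoto and Lee proved global well-posedness in $H^2(\R)$ \cite{KL1} and modified scattering for small localized data \cite{KL2}.

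\subsection{Main results}

For $\phi\in L^2(\T)$, let $\cS(\phi)$ be the set of all
\[ u\in C([0,\infty);L^2)\cap C^\infty((0,\infty)\times\T) \]
which satisfy \eqref{eq}--\eqref{ic}. No auxiliary norm is assumed to be finite near $t=0$. We call $u$ a \emph{smooth solution} if it is smooth up to $t=0$.

\begin{thm}\label{thm:gwp}
Let $s\ge1/4$. For every $\phi\in H^s(\T)$ the set $\cS(\phi)$ has exactly one element $u$, and $u\in C([0,\infty);H^s)$. For every $T>0$, the map $\phi\mapsto u\in C([0,T];H^s)$ is continuous on $H^s$ and locally Lipschitz on $H^s\setminus\{0\}$.
\end{thm}

The range of $s$ in the last assertion is optimal.

\begin{thm}\label{thm:sharp}
Let $0\le s<1/4$ and $T>0$, and let $U\subset H^s(\T)$ be open and non-empty. Then the solution map $U\cap C^\infty\to C([0,T];H^s)$ is not uniformly continuous for the $H^s$ distance.
\end{thm}

Existence, smoothing and \emph{a priori} bounds nevertheless hold down to the critical regularity.

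\begin{thm}\label{thm:L2}
Let $0\le s<1/2$ and $\phi\in H^s(\T)$.
\begin{enumerate}
\item[(i)] The set $\cS(\phi)$ is non-empty. Every $u\in\cS(\phi)$ lies in $C([0,\infty);H^s)$, and for all $t>0$,
\[ \|u(t)\|_{H^s}\le C(s,\|\phi\|_{L^2})\|\phi\|_{H^s},\qquad \|u(t)\|_{H^1}\le C_\phi(1+t^{-1}). \]
The first constant is non-decreasing in $\|\phi\|_{L^2}$.
\item[(ii)] If $\phi_j\to\phi$ in $H^s$ and $u_j\in\cS(\phi_j)$, then a subsequence of $\{u_j\}$ converges to an element of $\cS(\phi)$ in $C([0,T];H^s)$ for every $T>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:generic}
Let $\mathcal G$ be the set of $\phi\in L^2$ for which $\cS(\phi)$ has exactly one element. For each $0\le s<1/4$, the set $\mathcal G\cap H^s$ is a dense $G_\delta$ subset of $H^s$ containing $H^{1/4}$. If $\phi\in\mathcal G\cap H^s$, the whole sequence in Theorem~\ref{thm:L2}~(ii) converges.
\end{cor}

It was suggested in \cite[Section~1.5]{KT2} that solutions either decay or approach a single mode, and it was left open whether a solution with several modes can do the latter. The next theorem answers both questions. Put $\mathfrak h(\phi)=\sum_{n\ne0}n^{-1}|\hat\phi(n)|^2$, which corresponds to the magnetic helicity of plasma physics.

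\begin{thm}\label{thm:asymp}
Let $\phi\in L^2$ and $u\in\cS(\phi)$. As $t\to\infty$, the following hold in $H^s$ for every $s<1$.
\begin{enumerate}
\item[(i)] If $\hat\phi(0)\ne0$ or $\mathfrak h(\phi)=0$, then $u(t)$ tends to the constant $\hat\phi(0)$.
\item[(ii)] Otherwise there is an integer $n$ such that $u(t)-\hat u(t,n)e^{inx}\to0$ and $|\hat u(t,n)|^2\to n\mathfrak h(\phi)>0$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proofs}

The main step is to control the mass above frequency $\kappa$. We measure it with the weight $n^2/(n^2+\kappa^2)$. Resolvent weights of this kind are used for integrable equations by Killip, Vi\c{s}an and Zhang \cite{KVZ}, whose method is mentioned in \cite{KT3} as a possible approach to \eqref{eq}. We use no integrability. Instead, two quadratic densities built from $(\kappa\pm\p_x)^{-1}u$ turn out to solve linear equations driven by $|u|^2$, up to quartic errors. Solving the adjoint equations gives a modified energy whose main increment is non-positive and whose errors are controlled by \eqref{mass}. The idea of keeping a dissipative term in a modified energy is already in \cite{KT3}.

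Smoothing follows from an interaction Morawetz identity, in the spirit of \cite{CGT,PV}. On the torus this identity contains the variance of the frequency distribution of $u$. Combined with the $H^1$ bound of \cite{KT2}, it gives $t\|u(t)\|_{H^1}^2\lesssim\|u(t/2)\|_{H^1}$.

At $s=1/4$ the trilinear estimate gains no power of $T$. We therefore linearize around a trigonometric polynomial $\psi$ close to $\phi$, and apply the gauge transformation of \cite{KT2} (see also \cite{Tao}) with $\psi$ in place of the solution. For short times the resulting linear estimate is uniform in $\psi$, so $\phi-\psi$ serves as the small parameter. The function spaces are a variant of those in \cite{MR,KT1}. Theorem~\ref{thm:sharp} is proved by a small-dispersion approximation in the manner of \cite{CCT}.

\subsection{Related results and open problems}

We do not prove uniqueness for every datum in $H^s$ when $s<1/4$. That is, we do not know whether $\mathcal G=L^2$. Theorem~\ref{thm:sharp} does not exclude this, and by Theorem~\ref{thm:L2} uniqueness is all that is missing for well-posedness. For comparison, the derivative NLS is globally well-posed in $L^2(\R)$ by complete integrability \cite{HKNV}. The intermediate NLS, which has a related nonlocal nonlinearity, is locally well-posed in $H^s(\R)$ for $s>0$ \cite{CFL}.

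\subsection{Notation and plan of the paper}

An integral sign without a domain denotes the mean over $\T$. Norms are taken with this measure, and $\hat f(n)=\int fe^{-inx}$. The space-time Fourier transform is $\tilde u(\tau,n)$. The symbols $P_{\le\nu}$, $P_{\ge\nu}$, etc.\ are sharp cut-offs in $|n|$. The multiplier $\p_x^{-1}$ has symbol $(in)^{-1}$ for $n\ne0$ and $0$ for $n=0$. Constants may always depend on $\alpha$, $\beta$ and the regularity indices.

Section~\ref{sec:apriori} contains the \emph{a priori} estimates, and Section~\ref{sec:local} the difference estimate for $s\ge1/4$. In Section~\ref{sec:global} we deduce all the main results except Theorem~\ref{thm:sharp}, which is proved in Section~\ref{sec:sharp}.

\section{A priori estimates}\label{sec:apriori}

\subsection{Known results and formulation}

Write $\rho=|u|^2$ and $p=\Im(\bar uu_x)$. We use the following results of Kishimoto and Tsutsumi.

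\begin{prop}[\cite{KT2}]\label{prop:KT}
\begin{enumerate}
\item[(i)] For $s>1/4$ there is a map $\phi\mapsto u\in\cS(\phi)$ which is continuous from $H^s$ to $C([0,T];H^s)$ for every $T$. It sends smooth data to smooth solutions. Solutions are unique in $C([0,T];H^2)$.
\item[(ii)] If $u$ is a smooth solution with $0<\|\phi\|_{L^2}\le R$, then $u(t)\neq0$ for all $t$, and
\[ \sup_{t\ge0}\|u(t)\|_{H^1}^2+\int_0^\infty\big(\|D^{3/2}\rho\|_{L^2}^2+\|D^{1/2}p\|_{L^2}^2\big)dt\lesssim_R\|\phi\|_{H^1}^2 . \]
\end{enumerate}
\end{prop}

Part (i) is contained in Corollaries~1.3, 3.2 and Theorem~A.1 of \cite{KT2}. Part (ii) without the term in $p$ is Proposition~4.2 there. For that term, note that (4.3) and Lemmas~4.3--4.4 of \cite{KT2} give a functional $0\le E[u]\lesssim_R\|u\|_{H^1}^2$ with
\[ \p_tE[u]+2|\beta|\|D^{1/2}p\|_{L^2}^2\le C_R\|D^{1/2}\rho\|_{L^2}^2\|u\|_{H^1}^2, \]
and integrate using \eqref{mass}.

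All quantities estimated in this section are translation invariant. We may therefore replace $u$ by $u(t,x-\alpha\int_0^t\|u\|_{L^2}^2dt')$, which solves
\begin{equation}\label{eqW}
u_t=iu_{xx}+\p_x(Wu),\qquad W=\cA\big(\rho-\textstyle\int\rho\big).
\end{equation}
The function $W$ is real and has mean zero. Fix $0<\sigma<1/2$, and for $\kappa\ge1$ put
\[ m_\kappa(u)=\sum_n\frac{n^2}{n^2+\kappa^2}|\hat u(n)|^2,\qquad Q_\kappa(u)=\|u\|_{L^2}^2+\sup_{1\le\nu\le\kappa}\nu^{2\sigma}m_\nu(u). \]

\begin{prop}\label{prop:Q}
If $\|\phi\|_{L^2}\le R$ and $u\in\cS(\phi)$, then $Q_\kappa(u(t))\lesssim_RQ_\kappa(\phi)$ uniformly in $t\ge0$ and $\kappa\ge1$.
\end{prop}

Since $Q_\kappa$ is continuous on $L^2$, it suffices to treat $u(t_0+\cdot)$ and let $t_0\to0$. So in the next two subsections $u$ is a smooth solution. We fix $\kappa$ and an interval $I=[t_1,t_2]$, and set
\[ \delta=\|D^{1/2}\rho\|_{L^2(I\times\T)},\qquad \mu=\kappa^{1-2\sigma}\sup_{t\in I}Q_\kappa(u(t)). \]

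\subsection{The modified energy}

Let $S_\pm=\kappa(\kappa\pm\p_x)^{-1}$. These operators are convolutions with probability measures, and each is the transpose of the other. Define
\[ f=S_+u,\qquad h=S_-u,\qquad g=f\bar u,\qquad G=f\bar h. \]
Then $f_x=\kappa(u-f)$, $h_x=\kappa(h-u)$ and $g=G-\kappa^{-1}f\bar h_x$. From $\p_x(Wu)=W_xf+S_+^{-1}(Wf_x)$ and the analogous identity for $h$, we get
\[ f_t=if_{xx}+Wf_x+S_+(W_xf),\qquad h_t=ih_{xx}+Wh_x+S_-(W_xh). \]
Moreover,
\[ f_x\bar u-f\bar u_x=2\kappa(\rho-g)-g_x,\qquad f_x\bar h-f\bar h_x=G_x-2\kappa(G-g). \]
With $L_\pm=\p_t\pm i\p_x^2+2i\kappa\p_x$, it follows that
\begin{equation}\label{gG}
L_+g=2i\kappa\rho_x+F_1,\qquad L_-G=2i\kappa g_x+F_2,
\end{equation}
where
\begin{align*}
F_1&=\p_x(Wg)+\bar uS_+(W_xf)\\
&=WG_x+2W_xG-\kappa^{-1}\p_x\big[Wf\bar h_x+\bar hS_+(W_xf)\big],\\
F_2&=WG_x+\bar hS_+(W_xf)+fS_-(W_x\bar h).
\end{align*}
The second form of $F_1$ comes from $\bar u=\bar h-\kappa^{-1}\bar h_x$. Since $m_\kappa(u)=\Re\int(\rho-g)$ and $\int F_1=\int W_xG$, we have
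\begin{equation}\label{dm}
\frac{d}{dt}m_\kappa(u)=\Re\int W_x(\rho-G).
\end{equation}

Next we solve the adjoint equations. For $k\ne0$ let
\[ r_\pm(\tau,k)=\Big(1-i\frac{\tau\mp k^2}{2\kappa k}\Big)^{-1}, \]
which is the symbol of $2i\kappa\p_xL_\pm^{-1}$. Define functions of mean zero on $\R\times\T$ by
\[ \tilde\psi_2=r_+\widetilde{\mathbf 1_IW},\qquad \tilde\psi_1=r_+r_-\widetilde{\mathbf 1_IW}. \]
On $I$ they satisfy $L_+\psi_2=2i\kappa W_x$ and $L_-\psi_1=2i\kappa\p_x\psi_2$. Put
\[ J=\int(\psi_1g+\psi_2G),\qquad \mathcal R=\int(\psi_1F_1+\psi_2F_2). \]

\begin{lem}\label{lem:energy}
We have
\[ \kappa\big[m_\kappa(u(t_2))-m_\kappa(u(t_1))\big]\le\sup_I|J|+\int_I|\mathcal R|\,dt. \]
\end{lem}

\begin{proof}
By \eqref{gG} and $\frac d{dt}\int ab=\int(bL_+a+aL_-b)$,
\[ J'=2i\kappa\int(W_xG-\rho\,\p_x\psi_1)+\mathcal R. \]
Hence \eqref{dm} becomes
\[ \frac d{dt}m_\kappa(u)=\Re\int\rho\,\p_x(W-\psi_1)-\frac1{2\kappa}\Im(J'-\mathcal R). \]
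By Plancherel's theorem, the integral over $I$ of the first term on the right is a positive multiple of
\[ \Re\sum_{k\ne0}\int_\R(\beta|k|+i\alpha k)(1-r_+r_-)\big|\widetilde{\mathbf 1_I\rho}\big|^2d\tau . \]
Since $r_\pm(-\tau,-k)=r_\mp(\tau,k)$ and $\rho$ is real, the part containing $\alpha$ is odd and vanishes. The other part is non-positive, because $\beta<0$ and $|r_\pm|\le1$.
\end{proof}

\subsection{Estimates of the error terms}

\begin{lem}\label{lem:error}
For $0<\varepsilon<1$ we have, uniformly in $\kappa$ and $I$,
\[ \sup_I|J|\lesssim\mu\big(R^2\varepsilon^{1-2\sigma}+\varepsilon^{-1}\delta\big),\qquad\int_I|\mathcal R|\,dt\lesssim\mu\delta^2 . \]
\end{lem}

\begin{proof}
Throughout, $t\in I$. We repeatedly use the inequality
\[ \|ab\|_{\Hh}\lesssim\|a\|_{L^\infty}\|b\|_{\Hh}+\|a\|_{\Hh}\|b\|_{L^\infty}. \]

\textbf{Step 1}: Bounds on the densities.
Let $\gamma(\nu)=\max\{(\nu/\kappa)^{1-2\sigma},\nu/\kappa\}$. The definition of $\mu$ gives
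\[ \|u\|_{L^2}^2\le\mu\gamma(1),\qquad \nu\|P_{\ge\nu}u\|_{L^2}^2\le2\mu\gamma(\nu)\quad(\nu\ge1). \]
Summing over dyadic blocks, we find $(\sum_{|n|\le\nu}|\hat u(n)|)^2\lesssim\mu\gamma(\nu)$. If $|k|\le\nu$, then $|n|$ and $|n+k|$ are either both at most $2\nu$ or both at least $\nu$. Therefore
\begin{equation}\label{wiener}
\sum_{|k|\le\nu}\big(|\hat\rho|+|\hat g|+|\hat G|\big)(k)\lesssim\sum_{|k|\le\nu}\sum_n|\hat u(n+k)\hat u(n)|\lesssim\mu\gamma(\nu)\quad(\nu\ge1).
\end{equation}
Let $A=A(t)=\|f\|_{L^\infty}+\|h\|_{L^\infty}$. Splitting at frequency $\kappa$ gives
\[ A+\|f\|_{\Hh}+\|h\|_{\Hh}\lesssim\mu^{1/2}. \]
Also $\|f_x\|_{L^2}^2=\|h_x\|_{L^2}^2=\kappa^2m_\kappa(u)\le\kappa\mu$. Thus
\begin{equation}\label{Gbound}
\|G\|_{L^\infty}+\|G\|_{\Hh}+\kappa^{-1/2}\big(\|G_x\|_{L^2}+\|f\bar h_x\|_{L^2}\big)\lesssim A\mu^{1/2}\lesssim\mu .
\end{equation}

\textbf{Step 2}: Bounds on $\psi_1$ and $\psi_2$.
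On the $k$-th mode, $r_\pm$ acts by convolution in $t$ with a kernel of modulus at most $2\kappa|k|e^{-2\kappa|k||t|}$. The kernel of $r_+r_-$ is then $O(\kappa|k|e^{-\kappa|k||t|})$. It obeys the same bound with an extra factor $\kappa/|k|$, because $r_+r_-=\frac{\kappa}{ik}(r_--r_+)$. For $k\neq0$ put
\[ z(t,k)=\int_I\kappa|k|e^{-\kappa|k||t-t'|}|\hat\rho(t',k)|\,dt',\qquad\omega(k)=\frac{\kappa}{\kappa+|k|}. \]
We have shown that $|\hat\psi_2|\lesssim z$ and $|\hat\psi_1|\lesssim\omega z$. Define
\[ y=z+|\hat\rho|,\qquad d(t)=\Big(\sum_{k\ne0}|k|y^2\Big)^{1/2},\qquad\ell(t)=\sum_{k\ne0}\omega y . \]
Young's inequality in $t$ gives $\|d\|_{L^2(I)}\lesssim\delta$. By the Cauchy--Schwarz inequality and \eqref{wiener},
\[ \sum_{\nu\le|k|<2\nu}y(t,k)\lesssim\min\{d,\mu\gamma(\nu)\}\le d^{4/5}(\mu\gamma(\nu))^{1/5}. \]
The sum of $\omega(\nu)\gamma(\nu)^{1/5}$ over dyadic $\nu$ is bounded, so $\ell\lesssim d^{4/5}\mu^{1/5}$. The Cauchy--Schwarz inequality also gives $\ell^2\lesssim d^2\log(2\kappa)$.

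Jensen's inequality shows that $|f|^2\le S_+\rho$ and $|h|^2\le S_-\rho$. Hence $A^2\lesssim\|u\|_{L^2}^2+\ell$. Since $\|u\|_{L^2}\le\kappa^{\sigma-1/2}\mu^{1/2}$, the quantity $b=d+\ell$ satisfies
\begin{equation}\label{key}
b^2A\lesssim d^2A+\ell^2\|u\|_{L^2}+\ell^{5/2}\lesssim\mu^{1/2}d^2 .
\end{equation}

\textbf{Step 3}: Estimate of $J$.
We have $z\le2R^2$. By \eqref{wiener}, the frequencies $0<|k|\le\varepsilon\kappa$ contribute $O(R^2\mu\varepsilon^{1-2\sigma})$. For the others we use $\|z(t)\|_{\ell^2}\le\kappa^{1/2}\delta$ together with the following consequence of \eqref{Gbound}:
\[ \|P_{>\varepsilon\kappa}G\|_{L^2}+\|P_{>\varepsilon\kappa}g\|_{L^2}\lesssim\varepsilon^{-1}\kappa^{-1/2}\mu. \]

\textbf{Step 4}: Estimate of $\mathcal R$.
By \eqref{key}, it suffices to show $|\mathcal R|\lesssim b^2A\mu^{1/2}$. With $\chi=\kappa^{-1}\p_x\psi_1$,
\begin{align*}
\mathcal R&=\int(\psi_1+\psi_2)WG_x+2\int\psi_1W_xG+\int\chi Wf\bar h_x\\
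&\quad+\int(\chi+\psi_2)\bar hS_+(W_xf)+\int\psi_2fS_-(W_x\bar h).
\end{align*}
Let $\psi$ be any of $W,\psi_1,\psi_2,\chi$, and write $\psi^{\rm lo}=P_{\le\kappa}\psi$, $\psi^{\rm hi}=P_{>\kappa}\psi$. From $|\hat\psi|\lesssim y$ and $H^{1/4}\subset L^4$,
\[ \|\psi\|_{\Hh}+\|\psi^{\rm lo}\|_{L^\infty}+\kappa^{1/2}\|\psi^{\rm hi}\|_{L^2}+\kappa^{1/4}\|\psi^{\rm hi}\|_{L^4}\lesssim b . \]
The factor $\omega$ in the bound for $\hat\psi_1$ gives in addition
\[ \|\psi_1\|_{L^\infty}+\kappa^{1/2}\|\chi\|_{L^2}+\kappa^{1/4}\|\chi\|_{L^4}\lesssim b. \]
Consequently,
\[ \|\psi^{\rm lo}W^{\rm lo}\|_{\Hh}+\kappa^{1/2}\|\psi W-\psi^{\rm lo}W^{\rm lo}\|_{L^2}+\kappa^{1/2}\|\chi W\|_{L^2}\lesssim b^2 . \]
With \eqref{Gbound}, this bounds the first and third integrals. The second is at most $2\|W\|_{\Hh}\|\psi_1G\|_{\Hh}\lesssim b^2A\mu^{1/2}$.

For the fourth, write $\int\psi\bar hS_+(W_xf)=\int W_xf\zeta$ with $\zeta=S_-(\psi\bar h)$. The operator $S_-$ is a contraction on $L^\infty$ and on $\Hh$, and it maps $L^2$ into both with norm $O(\kappa^{1/2})$. Treating $\psi^{\rm lo}$ and $\psi^{\rm hi}$ separately, we get
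\[ \|\zeta\|_{L^\infty}\lesssim bA,\qquad\|\zeta\|_{\Hh}\lesssim b\mu^{1/2}. \]
So $\|f\zeta\|_{\Hh}\lesssim bA\mu^{1/2}$, as required. The fifth integral is the same with $(f,S_+)$ and $(\bar h,S_-)$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Choose $\varepsilon$, and then $\delta_0$, small in terms of $R$. If $\delta\le\delta_0$, Lemmas~\ref{lem:energy} and \ref{lem:error} on $[t_1,t]$, with $\nu$ in place of $\kappa$, give
\[ \nu^{2\sigma}m_\nu(u(t))\le\nu^{2\sigma}m_\nu(u(t_1))+\tfrac12\sup_IQ_\kappa(u)\qquad(t\in I,\ 1\le\nu\le\kappa). \]
The $L^2$ norm is non-increasing, so $\sup_IQ_\kappa(u)\le2Q_\kappa(u(t_1))$. By \eqref{mass}, any $[0,T]$ is a union of at most $1+R^2/(|\beta|\delta_0^2)$ such intervals.
\end{proof}

\begin{cor}\label{cor:tail}
Let $0\le s<\sigma$, $\|\phi\|_{L^2}\le R$ and $u\in\cS(\phi)$. For dyadic $N\ge1$,
\[ \sup_{t\ge0}\|P_{\ge N}u(t)\|_{H^s}^2\lesssim_R\sum_n\min\{1,\jb n/N\}^{2(\sigma-s)}\jb n^{2s}|\hat\phi(n)|^2 . \]
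\end{cor}

\begin{proof}
For $\nu\le\kappa$ we have $\nu^{2\sigma}n^2/(n^2+\nu^2)\le\min\{\kappa,|n|\}^{2\sigma}$. Hence
\[ \|P_{\ge\kappa}u(t)\|_{L^2}^2\le2\kappa^{-2\sigma}Q_\kappa(u(t))\lesssim_R\sum_n\min\{1,\jb n/\kappa\}^{2\sigma}|\hat\phi(n)|^2 . \]
This is the case $s=0$. For $s>0$, multiply by $\kappa^{2s}$ and sum over dyadic $\kappa\ge N$.
\end{proof}

\subsection{Smoothing from $L^2$}

\begin{prop}\label{prop:smooth}
If $\|\phi\|_{L^2}\le R$, $|\hat\phi(n_0)|>r>0$ and $u\in\cS(\phi)$, then
\[ \|u(t)\|_{H^1}\lesssim_{R,r,n_0}1+t^{-1}\qquad(t>0). \]
\end{prop}

\begin{proof}
As before, we may assume that $u$ is smooth. From \eqref{eqW},
\[ \rho_t=\p_x(W\rho-2p)+W_x\rho,\qquad p_t=\p_x\big(Wp+\tfrac12\rho_{xx}-2|u_x|^2\big)+2W_xp . \]
Let $M_j=\sum n^j|\hat u(n)|^2$, so that $M_0=\int\rho$ and $M_1=\int p$, and let
\[ \mathcal V=M_0M_2-M_1^2=\tfrac12\sum_{n,n'}(n-n')^2|\hat u(n)|^2|\hat u(n')|^2 . \]
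Integrating by parts and using $\rho|u_x|^2=p^2+\frac14\rho_x^2$, we obtain
\begin{equation}\label{morawetz}
\begin{aligned}
\frac d{dt}\int p\,\p_x^{-1}\rho&=\|\rho_x\|_{L^2}^2-2\mathcal V+\int W(M_0p-M_1\rho)\\
&\quad+\int W_x\big(2p\,\p_x^{-1}\rho-\rho\,\p_x^{-1}p\big).
\end{aligned}
\end{equation}
The fractional Leibniz rule, the Sobolev embedding and the Gagliardo--Nirenberg inequality $\|a\|_{L^q}\lesssim\|a\|_{L^1}^{1/q}\|a\|_{H^{1/2}}^{1-1/q}$ for $q=4/3,4$ give
\begin{align*}
\|a\,\p_x^{-1}b\|_{\Hh}&\lesssim\|a\|_{H^{1/2}}\|b\|_{L^1}+\|a\|_{L^4}\|b\|_{L^{4/3}}\\
&\lesssim\|a\|_{H^{1/2}}\|b\|_{L^1}+\|a\|_{L^1}\|b\|_{H^{1/2}} .
\end{align*}
Since $\|p\|_{L^1}\le R\|u\|_{H^1}$, the terms on the right of \eqref{morawetz} other than $2\mathcal V$ are bounded by
\[ C_R\|\rho\|_{H^{1/2}}\big(\|D^{3/2}\rho\|_{L^2}+\|p\|_{H^{1/2}}+\|u\|_{H^1}\|\rho\|_{H^{1/2}}\big). \]
Also $|\int p\,\p_x^{-1}\rho|\lesssim_R\|u\|_{H^1}$. We apply \eqref{mass} and Proposition~\ref{prop:KT}~(ii) starting from time $t/2$ to get
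\[ \int_{t/2}^t\mathcal V\,dt'\lesssim_R\|u(t/2)\|_{H^1}\qquad(0<t\le1). \]

By \eqref{eqW}, $|\p_t(e^{in_0^2t}\hat u(n_0))|\lesssim|n_0|R\|D^{1/2}\rho\|_{L^2}$. So \eqref{mass} gives $T_0=T_0(R,r,n_0)\le1$ with $|\hat u(t,n_0)|\ge r/2$ on $[0,T_0]$. On this interval
\[ \|u\|_{H^1}^2\lesssim\mathcal V+M_0\lesssim\mathcal V+\|u\|_{H^1}. \]
Using Proposition~\ref{prop:KT}~(ii) again,
\[ t\|u(t)\|_{H^1}^2\lesssim\int_{t/2}^t\|u\|_{H^1}^2dt'\lesssim\|u(t/2)\|_{H^1}\qquad(0<t\le T_0). \]
Thus the finite number $B=\sup_{t\le T_0}t\|u(t)\|_{H^1}$ satisfies $B^2\lesssim B$. This proves the claim for $t\le T_0$, and Proposition~\ref{prop:KT}~(ii) extends it to all $t$.
\end{proof}

\section{Local theory at the endpoint}\label{sec:local}

In this section $s\ge1/4$, and we return to \eqref{eq}. The goal is the following estimate.

\begin{prop}\label{prop:lip}
For each $\phi\in H^s\setminus\{0\}$ there are $\eta,T,C>0$ such that any two smooth solutions with $\|u_j(0)-\phi\|_{H^s}<\eta$ satisfy
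\[ \|u_1-u_2\|_{C([0,T];H^s)}\le C\|u_1(0)-u_2(0)\|_{H^s}. \]
\end{prop}

\subsection{Function spaces and linear estimates}

Let $\lambda(\tau,n)=1+|\tau+n^2|/\jb n$ and $\|u\|_{X^{r,b}}=\|\jb n^r\lambda^b\tilde u\|_{L^2_\tau\ell^2_n}$. Note that the modulation is measured relative to the frequency. We use
\[ Z=X^{s+\frac12,\frac58},\qquad Y=X^{s-\frac12,-\frac38},\qquad Y_*=X^{s-\frac38,-\frac14}, \]
and their restrictions $Z(T)$, $Y(T)$, $Y_*(T)$ to $[0,T]$, $T\le1$. Let $\Pi^K_\pm$ be the projection onto $\pm n>K$.

\begin{lem}\label{lem:linear}
The following hold uniformly in $T$.
\begin{enumerate}
\item[(i)] $Z(T)\hookrightarrow C([0,T];H^s)$. If $\Gamma$ is a Fourier multiplier with $\Re\Gamma(n)\sim|\Gamma(n)|\sim\jb n$, then for smooth $z$,
\[ \|z\|_{Z(T)}\lesssim\|z(0)\|_{H^s}+\|(\p_t-i\p_x^2+\Gamma)z\|_{Y(T)}. \]
\item[(ii)] $\|F\|_{Y(T)}\lesssim T^{1/8}\|F\|_{Y_*(T)}$.
\item[(iii)] Multiplication by $a\in C^\infty(\T)$ is bounded on every $X^{r,b}$. In the operator norm on $Z$, $Y$ or $H^s$,
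\[ \limsup_{K\to\infty}\|a\Pi_\pm^K\|\lesssim\|a\|_{H^1},\qquad\lim_{K\to\infty}\|(1-\Pi_\pm^{K/2})a\Pi_\pm^K\|=0 . \]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The embedding follows from $\int_\R\lambda^{-5/4}d\tau\sim\jb n$. Let $F\in Y$ extend $(\p_t-i\p_x^2+\Gamma)z$, and put $\tilde z_1=\tilde F/(i(\tau+n^2)+\Gamma)$. The denominator has modulus $\sim\jb n\lambda$, so $\|z_1\|_Z\lesssim\|F\|_Y$. On $[0,T]$,
\[ z=z_1+e^{it\p_x^2-|t|\Gamma}(z(0)-z_1(0)). \]
The Fourier transform in $t$ of $e^{-itn^2-|t|\Gamma(n)}$ is $O(\jb n^{-1}\lambda^{-2})$, which bounds the last term.

(ii) Uniformly in $L>0$, multiplication by $\mathbf 1_{[0,L]}$ is bounded on $H^{3/8}(\R)$. It maps $H^{3/8}\subset L^8$ to $L^2$ with norm $O(L^{3/8})$. By interpolation and duality, it maps $H^{-1/4}$ to $H^{-3/8}$ with norm $O(L^{1/8})$. Apply this to $e^{itn^2}\hat F(t,n)$ in the variable $\jb nt$, with $L=\jb nT$.

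(iii) The norm of multiplication by $e^{ikx}$ grows at most polynomially in $k$. This proves boundedness and reduces the rest to trigonometric polynomials $a$. For these the second claim is trivial.

For the first, we may assume $|k|\le|n|/2$ for all frequencies $k$ of $a$ and $n$ of the input. Then $\jb{n+k}\sim\jb n$, and each of $\lambda(\tau,n)$, $\lambda(\tau,n+k)$ is bounded by a constant times the other plus $C|k|$. The cases of $Y$ and $H^s$ follow from $\sum\jb k^{3/8}|\hat a(k)|\lesssim\|a\|_{H^1}$. For $Z$, fix $\tau$ and let $v=\jb n^{s+1/2}|\tilde u(\tau,n)|$. Young's inequality gives
\[ \|\lambda^{5/8}(|\hat a|*v)\|_{\ell^2}\lesssim\|\hat a\|_{\ell^1}\|\lambda^{5/8}v\|_{\ell^2}+\|a\|_{H^{5/8}}\|v\|_{\ell^1}. \]
Finally $\|v\|_{\ell^1}\lesssim\|\lambda^{5/8}v\|_{\ell^2}$, because $\lambda\gtrsim1+\big||n|-\sqrt{\max\{-\tau,0\}}\big|$ for $n\neq0$.
\end{proof}

Taking $\Gamma=\jb D$ in (i), we see in particular that
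\begin{equation}\label{crude}
\|z\|_{Z(T)}\lesssim\|z(0)\|_{H^s}+T^{1/2}\|z\|_{C^1([0,T];H^{s+2})}.
\end{equation}

\subsection{Nonlinear estimate}

\begin{lem}\label{lem:tri}
We have $\|\p_x[\cA(u_1\bar u_2)u_3]\|_Y\lesssim\prod_{j=1}^3\|u_j\|_Z$.
\end{lem}

\begin{proof}
Let $u$ and $v$ have frequencies $\jb n\sim N$ and $\jb n\sim M$. Bourgain's estimate $\|u\|_{L^4(\R\times\T)}\lesssim\|\jb{\tau+n^2}^{3/8}\tilde u\|_{L^2\ell^2}$ \cite{Bo} gives
\begin{equation}\label{L4}
\|u\|_{L^4}\lesssim N^{-1/8}\|u\|_{X^{\frac12,\frac38}}.
\end{equation}
We claim that if $M\ll N$, then
\begin{equation}\label{bil}
\|uv\|_{L^2}\lesssim N^{-1/2}M^{1/6}\|u\|_{X^{\frac12,\frac38}}\|v\|_{X^{\frac12,\frac58}}.
\end{equation}
To see this, localize $u$ and $v$ to $\lambda\sim L_1$ and $\lambda\sim L_2$. For a fixed output $(\tau,n)$, the frequency $k$ of $v$ satisfies
\[ \tau+(n-k)^2+k^2=O(NL_1+ML_2), \]
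and the left side has derivative of size $N$ in $k$. The convolution is therefore taken over a set of measure
\begin{align*}
&\lesssim\min\{NL_1,ML_2\}\cdot\min\big\{M,\,N^{-1}\max\{NL_1,ML_2\}\big\}\\
&\le ML_2\min\{M,L_1\}\le M^{4/3}L_1^{2/3}L_2 .
\end{align*}
The Cauchy--Schwarz inequality and summation in $L_1,L_2$ give \eqref{bil}.

It suffices to prove the lemma for $s=1/4$, since $\jb{n_1-n_2+n_3}\lesssim\prod\jb{n_j}$. Test against $u_4\in X^{\frac14,\frac38}$ and replace all Fourier transforms by their moduli, which removes $\cA$. After dyadic decomposition we must bound $N_4\iint|u_1u_2u_3u_4|$. By symmetry we may assume $N_1\ge N_2\ge N_3$, and only $N_4\lesssim N_1$ occurs. Normalize the four norms to be one.

If $N_1\gg N_2$, then $N_4\sim N_1$. Applying \eqref{bil} to $u_1u_2$ and $u_4u_3$ gives the bound $(N_2N_3)^{-1/12}$.

If $N_1\sim N_2\gg N_3$, apply \eqref{bil} to $u_1u_3$ and \eqref{L4} to $u_2$ and $u_4$. This gives $(N_4/N_1)^{9/8}N_3^{-1/12}$.

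If $N_1\sim N_3$, four applications of \eqref{L4} give $(N_4/N_1)^{9/8}$.

Each bound can be summed, using the Cauchy--Schwarz inequality in the two highest frequencies.
\end{proof}

\subsection{Gauge transformation for the linearized equation}

The linearization of the nonlinearity at $\psi$ is
\[ \mathcal L_\psi z=\p_x\big[\cA(|\psi|^2)z+\psi\cA(\bar\psi z)+\psi\cA(\psi\bar z)\big]. \]

\begin{lem}\label{lem:gauge}
For $R\ge r>0$ there is $C_0=C_0(R,r)$ with the following property. If $\psi$ is a trigonometric polynomial with $\|\psi\|_{H^s}\le R$ and $\|\psi\|_{L^2}\ge r$, then there is $T_\psi>0$ such that for $T\le T_\psi$ and smooth $z$,
\[ \|z\|_{Z(T)}\le C_0\big(\|z(0)\|_{H^s}+\|(\p_t-i\p_x^2-\mathcal L_\psi)z\|_{Y(T)}\big). \]
\end{lem}

\begin{proof}
Let $F=(\p_t-i\p_x^2-\mathcal L_\psi)z$ and $z_\pm=\Pi^K_\pm z$, where $K$ is large depending on $\psi$. We write $\mathcal E$ for any real-linear operator in $x$ that is bounded from $Z$ to $Y_*$, with a norm that may depend on $\psi$ and $K$.

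Multiplication by a smooth function is of this type. So is the last term of $\mathcal L_\psi$. Indeed, it sends $(\tau',n')$ to $(\tau,n)=(-\tau',k-n')$ for finitely many $k$. Since $(\tau+n^2)+(\tau'+n'^2)=n^2+n'^2$, we have $\lambda\lambda'\gtrsim_\psi\jb n$, where $\lambda'=\lambda(\tau',n')$. The ratio of the weights, including the derivative, is then $\lesssim_\psi\jb n^{1/8}(\lambda\lambda')^{-1/4}\lesssim_\psi1$.

On frequencies $\pm n>0$ the operator $\cA$ equals $\alpha\mp i\beta$. The commutator of $\Pi_\pm^K$ with a trigonometric polynomial involves only finitely many frequencies. Hence
\[ (\p_t-i\p_x^2-B_\pm\p_x)z_\pm=\Pi_\pm^KF+\mathcal Ez,\qquad B_\pm=\cA(|\psi|^2)+(\alpha\mp i\beta)|\psi|^2 . \]
Let $c_\pm=\int B_\pm=(2\alpha\mp i\beta)\|\psi\|_{L^2}^2$, and put
\[ a_\pm=\exp\Big(\frac1{2i}\p_x^{-1}B_\pm\Big),\qquad v_\pm=\Pi_\pm^{K/2}(a_\pm z_\pm). \]
Then
\[ (\p_t-i\p_x^2-c_\pm\p_x)v_\pm=\Pi_\pm^{K/2}a_\pm\Pi_\pm^KF+\mathcal Ez . \]
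For $\pm n>0$ we have $\Re(-ic_\pm n)=|\beta|\|\psi\|_{L^2}^2|n|$. So Lemma~\ref{lem:linear}~(i) applies to $v_\pm$ with a constant depending only on $R$ and $r$.

Because $\|B_\pm\|_{L^2}\lesssim\|\psi\|_{L^4}^2\lesssim R^2$, the $H^1$ norms of $a_\pm$ and $1/a_\pm$ are bounded in terms of $R$. By Lemma~\ref{lem:linear}~(iii) and the identity
\[ z_\pm=a_\pm^{-1}v_\pm+a_\pm^{-1}(1-\Pi_\pm^{K/2})a_\pm z_\pm, \]
we have $\|z_\pm\|_{Z(T)}\lesssim_R\|v_\pm\|_{Z(T)}$ for large $K$. The same lemma bounds $v_\pm(0)$ and $a_\pm\Pi^K_\pm F$ with constants depending only on $R$.

The low frequencies satisfy $(\p_t-i\p_x^2+\jb D)P_{\le K}z=P_{\le K}F+\mathcal Ez$. Adding the three estimates and using Lemma~\ref{lem:linear}~(ii), we obtain
\[ \|z\|_{Z(T)}\le C(R,r)\big(\|z(0)\|_{H^s}+\|F\|_{Y(T)}\big)+C_\psi T^{1/8}\|z\|_{Z(T)} . \]
The last term is absorbed for small $T$.
\end{proof}

\subsection{Proof of the difference estimate}

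\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Take $R=\|\phi\|_{H^s}$, $r=\frac12\|\phi\|_{L^2}$ and $\psi=P_{\le K_0}\phi$ with $K_0$ large. By \eqref{crude}, $\|\psi\|_{Z(T)}\lesssim R$ if $T$ is small depending on $\psi$.

Let $u$ be a smooth solution and $z=u-\psi$. Then $(\p_t-i\p_x^2-\mathcal L_\psi)z$ is the sum of a fixed trigonometric polynomial and trilinear terms containing at least two factors $z$. Write $\|\cdot\|$ for the $Z(T)$ norm. Lemmas~\ref{lem:tri} and \ref{lem:gauge} give
\begin{align}
\|z\|&\le C_0\|z(0)\|_{H^s}+C_\psi T^{1/2}+C_1(\|z\|^2+\|z\|^3),\label{boot}\\
\|z_1-z_2\|&\le C_0\|z_1(0)-z_2(0)\|_{H^s}+C_1\sum_{j=1}^2(\|z_j\|+\|z_j\|^2)\|z_1-z_2\|.\label{diff}
\end{align}
Here $C_0$ and $C_1$ depend only on $R$ and $r$.

First choose $\eta$ small in terms of $C_0$ and $C_1$. Next choose $K_0$ with $\|\phi-\psi\|_{H^s}<\eta$. Finally choose $T$ so small that $C_\psi T^{1/2}\le C_0\eta$ and that the solution with datum $\psi$ has $\|z\|\le4C_0\eta$. The latter is possible by \eqref{crude}.

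If $\|z(0)\|_{H^s}\le2\eta$, then \eqref{boot} shows that $\|z\|\le5C_0\eta$ implies $\|z\|\le4C_0\eta$. Along the segment of smooth data from $\psi$ to $u_j(0)$, the norm $\|z\|$ varies continuously, by Proposition~\ref{prop:KT}~(i) and \eqref{crude}. Hence $\|z_j\|\le4C_0\eta$. The last term of \eqref{diff} can now be absorbed, and the claim follows from Lemma~\ref{lem:linear}~(i).
\end{proof}

\section{Global solvability}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Fix $\sigma\in(s,1/2)$. The bounds in (i) follow from \eqref{mass}, Corollary~\ref{cor:tail} and Proposition~\ref{prop:smooth}; note that $\cS(0)=\{0\}$ by \eqref{mass}. Corollary~\ref{cor:tail} also shows that $P_{<N}u\to u$ in $H^s$ uniformly in $t$. So $u\in C([0,\infty);H^s)$.

We turn to (ii). If $\phi=0$, it follows from the $H^s$ bound. Let $\phi\ne0$. The set $\{\phi_j\}$ is precompact in $H^s$, so Corollary~\ref{cor:tail} gives
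\[ \sup_{j,t}\|P_{\ge N}u_j(t)\|_{H^s}\to0\qquad(N\to\infty). \]
By \eqref{eq} and \eqref{mass}, $\p_t\hat u_j(\cdot,n)$ is bounded in $L^2(0,T)$ for each $n$ and $T$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C([0,T];H^s)$ for every $T$.

Let $t_0>0$. Some Fourier coefficient of $\phi_j$ stays away from zero for large $j$, so Proposition~\ref{prop:smooth} bounds $u_j(t_0)$ in $H^1$. Hence $u_j(t_0)\to u(t_0)$ in $H^{1/2}$. By Proposition~\ref{prop:KT}~(i), $u$ is smooth and solves \eqref{eq} for $t>t_0$. As $t_0$ is arbitrary, $u\in\cS(\phi)$.

Applying (ii) to the smooth data $\phi_j=P_{\le j}\phi$ shows that $\cS(\phi)\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
Let $\phi\in H^{1/4}\setminus\{0\}$ and $u_1,u_2\in\cS(\phi)$. By Theorem~\ref{thm:L2}, $u_j(t_0)\to\phi$ in $H^{1/4}$ as $t_0\to0$. Apply Proposition~\ref{prop:lip} to the smooth solutions $u_j(t_0+\cdot)$ and let $t_0\to0$. We find that $u_1=u_2$ near $t=0$, and hence for all $t$ by Proposition~\ref{prop:KT}~(i). This proves uniqueness.

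For $s=1/4$, existence and continuous dependence, including at the origin, now follow from Theorem~\ref{thm:L2}. For $s>1/4$ they follow from Proposition~\ref{prop:KT}~(i).

By density, Proposition~\ref{prop:lip} extends to all data in the ball of radius $\eta$. If $\phi\ne0$, then $u([0,T])$ is a compact subset of $H^s\setminus\{0\}$, by Proposition~\ref{prop:KT}~(ii). The constants in Proposition~\ref{prop:lip} can therefore be taken uniform on it, and finitely many iterations give the Lipschitz bound on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\Delta(\phi)$ be the diameter of $\cS(\phi)$ in $C([0,1];L^2)$. Solutions that agree at $t=1$ agree afterwards, so $\mathcal G=\bigcap_{k\ge1}\{\Delta<1/k\}$. By Theorem~\ref{thm:L2}~(ii), $\Delta$ is upper semicontinuous on $L^2$, so these sets are open. Theorem~\ref{thm:gwp} gives $H^{1/4}\subset\mathcal G$. The last assertion holds because all subsequential limits coincide.
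\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The mean $\hat u(t,0)$ is conserved. If it vanishes, then
\[ \frac d{dt}\mathfrak h(u)=2\Re\Big(i\int\cA(|u|^2)|u|^2\Big)=0 . \]
Let $M_\infty=\lim_{t\to\infty}\|u(t)\|_{L^2}^2$. The orbit $\{u(t)\}_{t\ge1}$ is bounded in $H^1$, and hence precompact in $H^s$ for $s<1$.

Suppose that $u(t_j)\to\varphi$ in $H^{1/2}$ with $t_j\to\infty$. The solution $v$ with datum $\varphi$ is the limit of $u(t_j+\cdot)$, so $\|v(t)\|_{L^2}^2\equiv M_\infty$. By \eqref{mass}, $|v|^2$ does not depend on $x$. The identity \eqref{morawetz} for $v$ then reduces to $\mathcal V=0$ for $t>0$. So $v(t)$, and hence $\varphi$, has at most one Fourier mode. That is, $\varphi=ae^{inx}$ with $|a|^2=M_\infty$.

If $\hat\phi(0)\ne0$, conservation of the mean forces $\varphi=\hat\phi(0)$. If $\hat\phi(0)=0$, there are two possibilities. Either $M_\infty=0$ and $\mathfrak h(\phi)=0$, or $M_\infty>0$, $n\ne0$ and $\mathfrak h(\phi)=M_\infty/n$. In the latter case $n$ does not depend on the sequence $\{t_j\}$. The theorem follows.
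\end{proof}

\section{Failure of uniform continuity}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a trigonometric polynomial $\psi\in U$ and a small $\varepsilon>0$. For a large integer $J$ put
\[ N=J^2,\qquad A=\varepsilon N^{\frac14-s},\qquad\chi=\frac1J\sum_{k=0}^{J-1}e^{ikx},\qquad V=\cA(|\chi|^2). \]
Note that $A\to\infty$ as $J\to\infty$. For $1\le\theta\le2$, let $u_\theta$ be the solution with datum $\phi_\theta=\psi+\theta Ae^{iNx}\chi$. Since $\|Ae^{iNx}\chi\|_{H^s}\sim\varepsilon$, these data lie in $U$.

\textbf{Step 1}: Approximation.
Write $u_\theta(t,x)=Ae^{i(Nx-N^2t)}v_\theta(NA^2t,x-2Nt)$. Then $v=v_\theta(\tau,x)$ solves
\[ v_\tau=\frac{i}{NA^2}v_{xx}+\Big(i+\frac{\p_x}N\Big)\big[\cA(|v|^2)v\big],\qquad v(0)=\theta\chi+A^{-1}e^{-iNx}\psi . \]
The function $w=w_\theta=\theta\chi e^{i\tau\theta^2V}$ solves $\p_\tau w=i\cA(|w|^2)w$. We claim that for each fixed $\tau_0$,
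\begin{equation}\label{approx}
\sup_{0\le\tau\le\tau_0}\|P_{\le N/2}v_\theta-w_\theta\|_{L^\infty}\to0\qquad(J\to\infty).
\end{equation}

For $c\ge0$, the norm $\sum e^{c|k|}|\hat a(k)|$ is an algebra norm which is invariant under conjugation, and $\cA$ is bounded for it. Taking $c=2/J$ gives
\begin{equation}\label{wan}
\sum_ke^{2|k|/J}|\hat w(\tau,k)|\le C(\tau_0)\qquad(\tau\le\tau_0).
\end{equation}
Let $\|\cdot\|_\tau$ be this norm with $c=\Lambda(\tau_0+1-\tau)/N$, where $\Lambda$ is chosen below. If $J\ge\Lambda(\tau_0+1)$, then \eqref{wan} gives $\|\p_x^jw\|_\tau\lesssim_{\tau_0}J^j$ for $j\le2$. As long as $z=v-w$ satisfies $\|z\|_\tau\le1$, its equation therefore yields
\[ \frac d{d\tau}\|z\|_\tau+\frac\Lambda N\|z_x\|_\tau\le C_*\Big(\|z\|_\tau+\frac1N\|z_x\|_\tau+A^{-2}+J^{-1}\Big). \]
The constant $C_*$ depends on $\tau_0$ but not on $\Lambda$ or $J$. Choose $\Lambda=C_*$. Since $\|z(0)\|_0\lesssim_{\psi,\tau_0}A^{-1}$, Gronwall's inequality gives
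\[ \|z\|_\tau\lesssim_{\psi,\tau_0}A^{-1}+J^{-1}\qquad(0\le\tau\le\tau_0) \]
for large $J$.

To justify the finiteness of these norms, run the argument for the Fourier--Galerkin approximations of $v$. The only new error is the high-frequency tail of $\cA(|w|^2)w$, which tends to zero with the truncation by \eqref{wan}. The approximations are thus bounded in a space of analytic functions, and any limit equals $v$ by uniqueness of smooth solutions. The bound on $z$ and \eqref{wan} prove \eqref{approx}.

\textbf{Step 2}: Decoherence.
We have $|\chi|^2=J^{-2}\sum_{|k|<J}(J-|k|)e^{ikx}$. Hence
\[ V'(0)=\beta\frac{J^2-1}{3J},\qquad\|\p_x^jV\|_{L^\infty}\lesssim J^j\quad(j=1,2). \]
So there is $x_J\in[0,\frac1{2J}]$ with $|V(x_J)|\ge c_0$, where $c_0>0$ depends only on $\alpha$ and $\beta$. Also $|\chi(x)|\ge1/2$ for $|x|\le1/J$.

Given $0<\eta<1$, take $\theta=\sqrt{1+\eta}$ and
\[ \tau_J=\frac{\pi}{\eta|V(x_J)|}\le\tau_0:=\frac\pi{c_0\eta}. \]
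At time $\tau_J$ the relative phase of $w_\theta$ and $w_1$ is $\pi V(x)/|V(x_J)|$. It stays within $\pi/2$ of $\pm\pi$ on an interval around $x_J$ of length $c_1/J$, with $c_1$ independent of $\eta$ and $J$. On that interval $|w_\theta-w_1|\ge1/2$. By \eqref{approx}, at $t_J=\tau_J/(NA^2)$ and for large $J$,
\[ \|u_\theta(t_J)-u_1(t_J)\|_{H^s}\gtrsim N^sAJ^{-1/2}=\varepsilon, \]
with a constant independent of $\eta$. On the other hand $\|\phi_\theta-\phi_1\|_{H^s}\lesssim\eta\varepsilon$, and $t_J\to0$ as $J\to\infty$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
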